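\documentclass[11pt,letterpaper]{amsart}

\usepackage{microtype,mathtools,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\Pp}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\Oo}{\mathcal O}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}

\title[Conics and approximation on a K3 surface]
{Conics and weak approximation on a constant K3 surface in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Valloni proved that, over any global field of characteristic two, the
rational points of the Dolgachev--Kond\={o} K3 surface fail to be dense
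in the Brauer--Manin set, although they are Zariski dense. We give a
short elementary proof of his theorem, including the exact description
of the adelic sets over $k(t)$. It rests on one explicit conic,
Hensel's lemma, and the Riemann--Roch theorem.
\end{abstract}

\maketitle

\section{Introduction}

Skorobogatov \cite{Skorobogatov} conjectured that the rational points of
a K3 surface over a number field are dense in its Brauer--Manin set.
Valloni \cite{V26} recently found that the corresponding statement over
global function fields is false. His counterexample is supersingular,
and his proof builds on the theory of differential Brauer classes
developed in \cite{V24}.

The purpose of this article is to prove the same theorem by a direct
computation. Fix a finite field $k$ of characteristic two, and let
$K=k(B)$ be the function field of a smooth, projective, geometrically
integral curve of genus $g$ over $k$. The K3 surface in question, due to
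Dolgachev and Kond\={o} \cite{DK}, is
\begin{equation}\label{surface}
 X=\left\{\sum_{i=0}^2x_i y_i^2=\sum_{i=0}^2x_i^2 y_i=0\right\}
 \subset\Pp^2_k\times\Pp^2_k.
\end{equation}
Given a field $L\supseteq k$, call a point of $\Pp^2(L)$ a \emph{square}
if it has homogeneous coordinates which are squares in $L$.
If $v$ is a place of $K$, let $S_{x,v}$, respectively $S_{y,v}$, consist
of those $(x,y)\in X(K_v)$ for which $x$, respectively $y$, is a square.
These local sets give three subsets of $X(\A_K)$:
\[
 S_x=\prod_v S_{x,v},\qquad S_y=\prod_v S_{y,v},\qquad
 D=\prod_v(S_{x,v}\cup S_{y,v}).
\]

\begin{thm}[{Valloni \cite[Theorem~1.1]{V26}}]\label{main}
The $K$-points of $X$ are Zariski dense in $X_K$, and one has
\[
 D\subseteq X(\A_K)^{\Br(X_K)},\qquad
 \overline{X(K)}\cap D=S_x\cup S_y\subsetneq D.
\]
Consequently $\overline{X(K)}\subsetneq X(\A_K)^{\Br(X_K)}$.
For $K=k(t)$, moreover,
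\[
 X(\A_K)^{\Br(X_K)}=D,\qquad \overline{X(K)}=S_x\cup S_y.
\]
\end{thm}

The proof has two steps. First, a polynomial parametrization shows that
$S_x$ and $S_y$ lie in $\overline{X(K)}$, and hence in the
Brauer--Manin set. They are product sets with a point in common, and
this alone forces $D$ to lie in the Brauer--Manin set too. No Brauer
group has to be computed.

Second, for $f\in K^\times$ and suitable affine coordinates $a,c$ on
$X$, the conic
\[
 f(z^2+ar^2+cs^2)=rs
\]
defines an element of $\Br(X_K)$. Its solubility at a point of $X(K_v)$
is governed by an Artin--Schreier equation. Given an adelic point which
is near $D$ but not in $D$, Riemann--Roch supplies an $f$ for which the
conic is insoluble at exactly one place. So $D$ is open in the
Brauer--Manin set, and this determines $\overline{X(K)}\cap D$.
In genus zero the condition of being near $D$ is vacuous, so the same
argument computes the whole Brauer--Manin set.

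\subsection{Relation to earlier work}

Besides the statement, we owe several ingredients to \cite{V26}: the six
charts with their coordinates $a,c$, the criterion in
Lemma~\ref{local}(a), the common point $P_*$, and the idea of making
different choices at two places. Our parametrization is an affine form
of one of the two inseparable covers used there.
Our conic belongs to the quaternion algebra $[f^2ac,c)$, so its class is
the one Valloni attaches to the form $f^2a\,dc$. The dictionary between
forms and cyclic algebras is classical; see \cite[\S9.2]{GS} and
\cite[\S2.2]{V24}. Our use of Riemann--Roch is an elementary substitute
for the criterion of \cite[Theorem~1.1]{V24}, and varying one component
of an adelic point, as in Lemma~\ref{mixing}, is a standard device.
No result of \cite{V24} or \cite{V26} is assumed below.

\subsection{Notations}

For a place $v$, we write $v(\cdot)$ for the normalized valuation, with
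$v(0)=\infty$, and $\Oo_v$, $\kappa_v$ for the valuation ring and residue
field of $K_v$. We fix a uniformizer $\pi_v$ lying in $K$.
Each of $K$, $K_v$ and $\Oo_v$ is free over its subring of squares, with
basis $1,\pi_v$. In particular,
\begin{equation}\label{squares}
 \text{an element of $K$ which is a square in $K_v$ is a square in $K$.}
\end{equation}
The space $X(\A_K)=\prod_vX(K_v)$ has the product topology, and a bar
denotes closure in it. The Brauer--Manin set consists of the $(P_v)$
with $\sum_v\inv_v\alpha(P_v)=0$ for all $\alpha\in\Br(X_K)$, where
$\inv_v\colon\Br(K_v)\to\mathbb Q/\mathbb Z$ is the invariant isomorphism.
We use three textbook facts about Brauer groups.
\begin{enumerate}[label=(B\arabic*)]
\item\label{closed}
The Brauer--Manin set of a smooth projective variety over a global field
is closed and contains the rational points \cite[\S8.2]{Poonen}.
\item\label{conic}
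A smooth conic over a scheme has a class in the Brauer group of that
scheme, compatible with base change \cite[\S8]{Grothendieck}.
Over a field, the class is zero exactly when the conic has a rational
point \cite[Chapter~5]{GS}.
\item\label{glue}
On a smooth integral variety, Brauer classes given on the members of a
cover by nonempty open sets come from a global class if they agree at
the generic point \cite[\S3.5]{CTS}.
\end{enumerate}

\section{A conic and a parametrization}

Powers of vectors are taken coordinatewise, so that the equations of $X$
read $x\cdot y^2=x^2\cdot y=0$. Their gradients $(y^2,0)$ and $(0,x^2)$
are everywhere independent. Thus $X$ is a smooth surface, and it is
geometrically connected because it is a complete intersection of ample
divisors. Exchanging $x$ and $y$ preserves $X$ and exchanges $S_x$
with $S_y$.

For $i\neq j$, let $U_{ij}\subset X$ be the nonempty open set where
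$x_iy_j\neq0$. These sets cover $X$: if all six products vanish, then
$x$ and $y$ are the same coordinate point, and $x\cdot y^2\neq0$.
Let $h$ be the third index, and normalize the coordinates on $U_{ij}$ by
\[
 (x_i,x_h,x_j)=(1,a,b),\qquad (y_i,y_h,y_j)=(e,c,1).
\]
We call $(a,c)$ the \emph{pair} of the chart. The equations of $X$ become
\begin{equation}\label{chart}
 b=ac^2+e^2,\qquad e=a^2c+b^2.
\end{equation}

\begin{lemma}\label{class}
For every $f\in K^\times$, there is an $\alpha_f\in\Br(X_K)$ whose
restriction to each chart, with pair $(a,c)$, is the class of the conic
\[
 q_{a,c}(r,s,z)\coloneqq f(z^2+ar^2+cs^2)+rs=0.
\]
\end{lemma}

\begin{proof}
The partial derivatives of $q_{a,c}$ are $s,r,0$, and
$q_{a,c}(0,0,1)=f$ is a unit, so the conic is smooth over the chart.
By \ref{conic} and \ref{glue}, it is enough to see that the six conics
are isomorphic over $K(X)$. If $U_{ij}$ has pair $(a,c)$, then $U_{ih}$
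has pair $(b,1/c)$ and $U_{hj}$ has pair $(1/a,e)$. By \eqref{chart},
\begin{align*}
 q_{b,1/c}(r,s,z)&=q_{a,c}(cr,\ s/c,\ z+er),\\
 q_{1/a,e}(r,s,z)&=q_{a,c}(r/a,\ as,\ z+bs).
\end{align*}
Any chart can be reached from any other by changing one index at a time.
\end{proof}

Order the six charts once and for all. Given $P\in X(K_v)=X(\Oo_v)$,
take the first chart containing the reduction of $P$. Its pair has
integral values at $P$, which can be written uniquely as
\[
 a=a_0^2+\pi_va_1^2,\qquad c=c_0^2+\pi_vc_1^2,\qquad
 a_0,a_1,c_0,c_1\in\Oo_v.
\]
Put $\delta_v(P)=a_1c_1$. The chosen chart is locally constant in $P$,
so $\delta_v\colon X(K_v)\to\Oo_v$ is continuous.

\begin{lemma}\label{local}
Let $P\in X(K_v)$ and $f\in K^\times$, and put
$\varepsilon=\pi_vf\delta_v(P)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item One has $\delta_v(P)=0$ if and only if $P\in S_{x,v}\cup S_{y,v}$.
\item If $f\delta_v(P)\in\Oo_v$, then $\alpha_f(P)=0$.
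\item If $\varepsilon\in\Oo_v$ and $T^2+T+\varepsilon$ has no root in
$\kappa_v$, then $\alpha_f(P)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $a$ is a square, then so is $b$, by \eqref{chart}. Hence
$P\in S_{x,v}$ exactly when $a_1=0$. Likewise $P\in S_{y,v}$ exactly when
$c_1=0$. This gives (a).

With $\zeta=z+a_0r+c_0s$, the conic at $P$ is
\[
 f\bigl(\zeta^2+\pi_v(a_1r+c_1s)^2\bigr)=rs.
\]
If $a_1c_1=0$, then $(r,s,\zeta)=(1,0,0)$ or $(0,1,0)$ is a solution, so
(b) holds, and the hypothesis of (c) fails. Otherwise, we may take
$\rho=a_1r$ and $\sigma=a_1r+c_1s$ as coordinates. Since
$a_1c_1rs=\rho(\rho+\sigma)$, multiplying the equation by $a_1c_1$ gives
\begin{equation}\label{normal form}
 \rho^2+\rho\sigma+\varepsilon\sigma^2=\varepsilon\pi_v^{-1}\zeta^2.
\end{equation}
In case (b) we have $v(\varepsilon)>0$, so $T^2+T+\varepsilon$ has a root
in $K_v$ by Hensel's lemma. This gives a solution with $\sigma=1$ and
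$\zeta=0$. In case (c), $\varepsilon$ is a unit and the left side of
\eqref{normal form} is anisotropic modulo $\pi_v$. It is therefore nonzero
of even valuation unless $\rho=\sigma=0$, while the right side has odd
valuation unless $\zeta=0$. So the conic has no $K_v$-point.
\end{proof}

We next produce rational points. Let $V$ be the open subset of affine
three-space on which the cross product $u\times u^4$ is nonzero.
This vector is orthogonal to $u$ and to $u^4$, so there is a morphism
\[
 \varphi\colon V\longrightarrow X,\qquad \varphi(u)=(u^2,\ u\times u^4).
\]

\begin{lemma}\label{points}
The set $X(K)$ is Zariski dense in $X_K$, and
$S_x\cup S_y\subseteq\overline{X(K)}$.
\end{lemma}

\begin{proof}
The first component of $\varphi$ dominates $\Pp^2$, so $\varphi$
dominates the integral surface $X$. As $V(K)$ is Zariski dense, so is
$X(K)$.

We claim that $S_{x,v}$ lies in the closure of $\varphi(V(K_v))$.
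Take $P=(u^2,y)\in S_{x,v}$, with one coordinate of $u$ equal to $1$.
The equations of $X$ say that $u\cdot y=u^4\cdot y=0$. If $u$ and $u^4$
are independent, it follows that $P=\varphi(u)$. If not, then $u^4=u$.
Since $u\cdot y=0$, we can write $y=m\times u$ for some vector $m$ over
$K_v$. For $\tau\in K_v$ we find
\[
 (u+\tau m)\times(u+\tau m)^4
 =\tau\bigl(y+\tau^3(u+\tau m)\times m^4\bigr).
\]
Thus $\varphi(u+\tau m)$ is defined for small $\tau\neq0$ and tends to
$P$ as $\tau\to0$. This proves the claim.

Weak approximation in $K$, applied to the three coordinates of $u$, now
shows that a point of $S_x$ can be approximated at any finite set of
places by points of $\varphi(V(K))$. Hence
$S_x\subseteq\overline{X(K)}$, and by symmetry
$S_y\subseteq\overline{X(K)}$.
\end{proof}

\section{The Brauer--Manin set}

The rational point $P_*=((1:0:0),(0:0:1))$ belongs to both $S_x$ and
$S_y$. Together with Lemma~\ref{points}, this already gives the first
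inclusion of the theorem.

\begin{lemma}\label{mixing}
One has $D\subseteq X(\A_K)^{\Br(X_K)}$.
\end{lemma}

\begin{proof}
Let $(P_v)\in D$ and $\alpha\in\Br(X_K)$, and fix a place $v$.
The adelic point equal to $P_v$ at $v$ and to $P_*$ elsewhere lies in
$S_x$ or in $S_y$. By Lemma~\ref{points} and \ref{closed}, it is
orthogonal to $\alpha$. So is $P_*$, and subtracting the two relations
gives $\inv_v\alpha(P_v)=\inv_v\alpha(P_*)$. Summing over $v$, we obtain
$\sum_v\inv_v\alpha(P_v)=\sum_v\inv_v\alpha(P_*)=0$.
\end{proof}

In the other direction, the classes $\alpha_f$ separate $D$ from the rest
of the Brauer--Manin set.

\begin{prop}\label{open}
A point $(P_v)\in X(\A_K)^{\Br(X_K)}$ lies in $D$ if and only if
\begin{equation}\label{near}
 w\bigl(\delta_w(P_w)\bigr)\geq2g
\end{equation}
for at least one place $w$. In particular, $D$ is open in
$X(\A_K)^{\Br(X_K)}$, and the two sets are equal if $g=0$.
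\end{prop}

\begin{proof}
Write $d_v=\delta_v(P_v)\in\Oo_v$. By Lemma~\ref{local}(a), the point lies
in $D$ exactly when all the $d_v$ vanish, so the condition is necessary.

Assume \eqref{near}, and suppose that $d_v\neq0$ for some $v\neq w$.
Consider the divisor $E=v(d_v)[v]+2g[w]$ on $B$. The $k$-linear map
\[
 H^0\bigl(B,\Oo_B(E+[v])\bigr)\longrightarrow\kappa_v,\qquad
 f\longmapsto\pi_vfd_v\bmod\pi_v,
\]
has kernel $H^0(B,\Oo_B(E))$. Since $\deg E>2g-2$, Riemann--Roch shows that
this kernel has codimension $[\kappa_v:k]$, so the map is surjective.
On the other hand, the self-map $T\mapsto T^2+T$ of the finite field
$\kappa_v$ is not injective, so it misses some value $\theta\neq0$.
Choose $f$ mapping to $\theta$.

By Lemma~\ref{local}(c), we have $\alpha_f(P_v)\neq0$. At every place
$v'\neq v$, the product $fd_{v'}$ is integral: for $v'=w$ this follows from
\eqref{near} and $w(f)\geq-2g$, and otherwise both factors are integral.
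So $\alpha_f(P_{v'})=0$ by Lemma~\ref{local}(b). Exactly one local
invariant of $\alpha_f$ is therefore nonzero, contrary to the
Brauer--Manin condition.

We conclude that $d_v=0$ for all $v\neq w$. Any such $v$ then satisfies
\eqref{near} and can play the role of $w$, which gives $d_w=0$ as well.
Finally, \eqref{near} is an open condition because $\delta_w$ is
continuous, and it always holds when $g=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemmas~\ref{points} and~\ref{mixing} give Zariski density and the
inclusions
\[
 S_x\cup S_y\subseteq\overline{X(K)}\cap D,\qquad
 D\subseteq X(\A_K)^{\Br(X_K)}.
\]
If a rational point $(x,y)$ lies in $D$, then $x$ or $y$ is a square over
some $K_v$. Normalizing one coordinate to $1$ and applying
\eqref{squares}, we see that it is a square over $K$. Thus
$X(K)\cap D\subseteq S_x\cup S_y$. The set $S_x\cup S_y$ is closed, because
the squares in $\Pp^2(K_v)$ form a continuous image of the compact space
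$\Pp^2(K_v)$. Now $D$ is open in the Brauer--Manin set by
Proposition~\ref{open}, and the latter contains $\overline{X(K)}$.
Therefore
\[
 \overline{X(K)}\cap D\subseteq\overline{X(K)\cap D}\subseteq S_x\cup S_y,
\]
and so $\overline{X(K)}\cap D=S_x\cup S_y$.

Take two places $v\neq w$. The adelic point with components
\[
 ((1:0:0),(0:\pi_v:1))\ \text{ at }v,\qquad
 ((0:\pi_w:1),(1:0:0))\ \text{ at }w,
\]
and $P_*$ elsewhere lies in $D$. A uniformizer is not a square, so this
point lies in neither $S_y$ nor $S_x$. Hence $S_x\cup S_y\subsetneq D$,
and the point belongs to
$X(\A_K)^{\Br(X_K)}\setminus\overline{X(K)}$.

For $K=k(t)$ we have $g=0$, so Proposition~\ref{open} gives
$X(\A_K)^{\Br(X_K)}=D$. Then $\overline{X(K)}\subseteq D$, and
$\overline{X(K)}=\overline{X(K)}\cap D=S_x\cup S_y$.
\end{proof}

\section*{Final comments}

It may be useful to say where the savings over \cite{V26} occur.
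There, the inclusion of $D$ in the Brauer--Manin set is obtained by
constructing two projective covers of $X$, identifying them with blow-ups
of the plane, and invoking the birational invariance of the Brauer group,
including its $2$-primary part. The proof of Lemma~\ref{mixing} shows
that this inclusion is a formal consequence of the approximation
statement in Lemma~\ref{points}, which the theorem requires in any case.

The opposite inclusions are obtained in \cite{V26} from the sheaf of
one-forms modulo exact forms and the Cartier operator. That route takes
four inputs from \cite{V24}: the map to the Brauer group, the differential
Brauer--Manin criterion, the regularity of the resulting differential,
and the continuity of evaluation. Here their place is taken by the two
substitutions in Lemma~\ref{class}, the normal form \eqref{normal form},
and the choice of one function $f$. The argument does depend on the
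characteristic being two, since it needs the relevant Brauer classes to
be represented by conics.

\section*{Use of artificial intelligence}

This article was written by Claude (Anthropic), starting from the text
of \cite{V26}.

\end{document}
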